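\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{upgreek}
\usepackage{mathtools}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Th}{Th}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\smallo}{\mathfrak{o}}
\newcommand{\upo}{\upomega}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\pow}{_{\mathrm{pow}}}
\newcommand{\dsmall}{_{\mathrm{pow},\mathrm{sm}}}
\newcommand{\dlarge}{_{\mathrm{pow},\mathrm{lg}}}
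\newcommand{\Hp}{H\pow}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of model completeness for transseries with constant powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaplan proved that the differential field of transseries, expanded by the map $(f,r)\mapsto f^r$ and a name for $\ee$, is model complete and elementarily equivalent to the same expansion of any maximal Hardy field.
We give a short proof of this theorem and of the model companion theorem behind it.
The method is to take an elementary embedding of the underlying valued differential fields and to repair it by multiplying exponential integrals by constants.
The proof also shows that types over a subfield closed under powers are governed by the reduct without powers.
In particular, all maximal Hardy fields extending a given real closed Hardy field that contains $\R$ and is closed under powers have the same theory over it.
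\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \textbf{Hardy field} is a differential field made up of germs at $+\infty$ of real functions, with the usual operations.
Such fields have a formal counterpart in the field $\T$ of logarithmic-exponential transseries~\cite{DG87,Eca92}, and the $H$-fields of Aschenbrenner and van den Dries~\cite{AD02} provide a common setting for the two.
Call an $H$-field \textbf{closed} if it is $\upo$-free, newtonian, and Liouville closed.
Aschenbrenner, van den Dries, and van der Hoeven proved that the theory $T^{\nl}$ of closed $H$-fields is model complete and has $\T$ as a model~\cite{ADH17}.
They later showed that maximal Hardy fields are models as well~\cite{ADH24}.

Let $M$ be a maximal Hardy field.
In both $M$ and $\T$, a positive element $f$ has real powers $f^r=\exp(r\log f)$.
Write $M\pow$ and $\T\pow$ for the expansions of these ordered valued differential fields by the binary map $(f,r)\mapsto f^r$ and a name for $\ee$.
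Our purpose is to give a short proof of the following result of Kaplan~\cite[Theorem~A]{KapPow}.

\begin{theoremA}[Corollaries~\ref{cor:T} and~\ref{cor:Hardy}]\label{thm:A}
We have $M\pow\equiv\T\pow$, and this common theory is model complete.
\end{theoremA}

Kaplan derives this from a theorem on \emph{$\Hp$-fields}, which are real closed $H$-fields with an abstract version of the power map.
Let $T\pow$ be the theory of those $\Hp$-fields whose constant field is elementarily equivalent to $(\R,x\mapsto2^x,\ee)$.
Let $T^{\upo}\pow$ and $T^{\nl}\pow$ be the theories of its $\upo$-free models and of its closed models.
We prove the general theorem~\cite[Theorem~5.3]{KapPow} in full.

\begin{theoremA}[Theorem~\ref{thm:main} and Corollary~\ref{cor:companion}]\label{thm:B}
The theory $T^{\nl}\pow$ is model complete, is the model companion of $T\pow$, and is the model completion of $T^{\upo}\pow$.
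\end{theoremA}

The proof in~\cite{KapPow} rests on the theory of power closures from~\cite{AD05}.
It first establishes a criterion for an $H$-field extension to have a unique power closure carrying a power map with a universal property.
It then applies this criterion to the extensions used in~\cite{ADH17}, one kind at a time: newtonizations, exponential integrals, new constants, gaps, $\upo$-free extensions, and three kinds of differentially transcendental element.
More recently, Kaplan proved model completeness for $\T$ with its full exponential~\cite{KapExp}, and noted that some of the results on powers can be deduced from this.
That proof has the same plan and needs, in addition, a delicate study of approximations to integrals.

We construct no power closures, and we do not adapt the extension lemmas of~\cite{ADH17}.
An embedding of differential fields that respects the constants already preserves $f^c$ up to a constant factor, because $f^c$ solves $y'/y=cf'/f$.
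Two observations let us remove this factor.
\begin{enumerate}
\item If $g'/g$ lies in a subfield $F$ and the value of $g$ is independent over the value group of $F$, then $g$ has the same type over $F$ as its positive constant multiples, in the language without powers (Lemma~\ref{lem:rescale}).
\item A proper subfield whose value group is a vector space over the constants can be enlarged so that rationally independent new values stay independent over the constants (Proposition~\ref{prop:free}).
\end{enumerate}
By the second observation the irrational powers of suitable new elements have independent values, and by the first we can rescale them at will.
Zorn's lemma does the rest.
Our maps are elementary for the reduct throughout, so we need not preserve $\upo$-freeness along the way, and we get a stronger statement for free.

\begin{theoremA}[Theorem~\ref{thm:main}]\label{thm:C}
Let $K,L\models T^{\nl}\pow$ have a common substructure $E\models T\pow$.
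If $K$ and $L$ are elementarily equivalent over $E$ as ordered valued differential fields, then they are elementarily equivalent over $E$ in the language with powers.
\end{theoremA}

The other main theorems of~\cite{KapPow}, on decidability, stable embeddedness of the constants, and transfer, follow in a few lines each.
So does a positive answer to the question raised after~\cite[Theorem~6.4]{KapPow}; see Corollary~\ref{cor:transfer}.

No result of~\cite{KapPow} or~\cite{KapExp} is used below.
For Theorems~\ref{thm:B} and~\ref{thm:C} we quote Wilkie's theorem and the facts from~\cite{ADH17} listed in Section~\ref{sec:prelim}, none of which mentions powers.
Unlike~\cite{KapPow}, we make use of the quantifier elimination in~\cite{ADH17}.

\subsection*{Outline}
Section~\ref{sec:prelim} states what we need about $H$-fields and proves two lemmas on elementary maps.
Section~\ref{sec:pow} defines $\Hp$-fields and shows that they have closed extensions.
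The embedding argument occupies Section~\ref{sec:embed}.
We deduce the results on $\T\pow$ in Section~\ref{sec:mc} and those on Hardy fields in Section~\ref{sec:Hardy}.

\subsection*{Sources of the ideas}
The definitions, and the use of $\ee$ to bring in Wilkie's theorem, are Kaplan's.
So is the idea that linear independence over the constants is what allows an embedding to be extended to powers, one rational basis element at a time; see~\cite[Proposition~3.4 and Corollary~3.6]{KapPow}.
The sequence in Step~2 of Proposition~\ref{prop:free} comes from~\cite[Section~16.1]{ADH17}; we redo the argument under weaker hypotheses.
Rescaling exponential integrals is familiar from differential Galois theory.
For $\T$ it gives the ``exponential torus'' of~\cite{ADH26}, which is used in~\cite{KapPow} to prove non-definability results, and we claim no novelty for Lemma~\ref{lem:rescale} itself.

\section{Preliminaries}\label{sec:prelim}

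Our notation is that of~\cite{ADH17}.
In a differential field $K$ we write $C$ for the constant field and $f^\dagger\coloneqq f'/f$ for $f\neq0$.
The differential field generated by $y$ over $K$ is $K\langle y\rangle$.

\subsection{\texorpdfstring{$H$}{H}-fields}
An \textbf{$H$-field} is an ordered differential field $K$ such that $f'>0$ whenever $f>C$, and such that $\cO=C+\smallo$, where $\cO$ is the convex hull of $C$ and $\smallo$ is its maximal ideal.
Let $v\colon K^\times\to\Gamma$ be the valuation with valuation ring $\cO$.
We write $f\preceq g$, $f\prec g$, and $f\asymp g$ for $vf\geq vg$, $vf>vg$, and $vf=vg$.
For $H$-fields other than $K$ we add subscripts, as in $C_F$ and $\Gamma_F$.
Embeddings and subfields of $H$-fields are taken in the language
\[
\cL\coloneqq\{0,1,+,-,\cdot,<,\preceq,\partial\}.
\]
Every differential subfield of $K$ containing $C$ is an $H$-subfield.
An extension is \textbf{immediate} if it has the same value group and the same constants.
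The derivation is \textbf{small} if $\partial\smallo\subseteq\smallo$, and \textbf{large} otherwise.

For $f\in K^\times$ with $f\not\asymp1$, the value $v(f^\dagger)$ depends only on $vf$ and is denoted by $\psi(vf)$.
Let $\Psi$ be the image of $\psi$.
If $f\asymp1$, then $v(f^\dagger)>\Psi$.
For nonzero $\alpha,\beta\in\Gamma$ with $\psi(\alpha)\neq\psi(\beta)$, we have
\begin{equation}\label{eq:psi}
\psi(\alpha+\beta)\ =\ \min\{\psi(\alpha),\psi(\beta)\}\ <\ \psi\big(\psi(\alpha)-\psi(\beta)\big).
\end{equation}
The equality comes from $(fg)^\dagger=f^\dagger+g^\dagger$.
For the inequality, assume $\gamma\coloneqq\psi(\beta)-\psi(\alpha)>0$ and use the basic property $\Psi<\gamma+\psi(\gamma)$ of $H$-fields; see~\cite[Section~6.5]{ADH17}.

We use some standard valuation theory without comment.
If the values of elements $g_i$ are $\Q$-linearly independent over $\Gamma_F$, then distinct monomials in the $g_i$ have distinct values modulo $\Gamma_F$.
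Hence the $g_i$ are algebraically independent over $F$ and generate a field with value group $\Gamma_F\oplus\bigoplus_i\Z vg_i$.
In particular, an extension of transcendence degree $n$ increases the rational rank of the value group by at most $n$.
The real closure of $F$ has value group $\Q\Gamma_F$.
The next lemma is also standard; compare~\cite[Section~2.3]{ADH17}.

\begin{lemma}\label{lem:hahn}
Let $E$ be an $H$-subfield of an $H$-field $K$, and let $s_1,\dots,s_n\in E$ be $C_E$-linearly independent.
Then every nontrivial $C$-linear combination of the $s_i$ has the same value as some nontrivial $C_E$-linear combination of them.
In particular, $\Gamma_{E(C)}=\Gamma_E$.
\end{lemma}
\begin{proof}
Let $S$ be the $C_E$-span of the $s_i$.
Nonzero elements with distinct values are linearly independent, so $S\setminus\{0\}$ has finitely many values.
Choose $t_1,\dots,t_m\in S$, one of each value.
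If $s\in S$ and $s\asymp t_k$, then $s-dt_k\prec s$ for some $d\in C_E$.
Repeating this shows that the $t_k$ form a basis of $S$.
A nontrivial $C$-linear combination of the $s_i$ is therefore a nontrivial $C$-linear combination of the $t_k$, and has the value of one of them.
\end{proof}

\subsection{Closed \texorpdfstring{$H$}{H}-fields}
An $H$-field is \textbf{Liouville closed} if it is real closed and each of its elements is both a derivative and a logarithmic derivative.
The first-order conditions of being $\upo$-free and newtonian enter our proofs only through the following facts.

\begin{fact}[{\cite[Theorem~16.0.1 and Section~16.3]{ADH17}}]\label{fact:two}
Let $E$ be an $H$-field.
The closed $H$-field extensions of $E$ have at most two different $\cL(E)$-theories, and only one if $E$ is $\upo$-free.
\end{fact}

In the terms of~\cite{ADH17}, quantifier elimination says that such a theory is determined by a $\Uplambda\Upomega$-cut in $E$; there are at most two of these cuts, and only one if $E$ is $\upo$-free.
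In particular, $T^{\nl}$ is model complete.

\begin{fact}[{\cite[14.5.10, 16.4.1, 16.4.8]{ADH17}}]\label{fact:hull}
Every $H$-field $E$ has a closed $H$-field extension.
If $C_E$ is real closed, then every closed extension of $E$ has a closed $H$-subfield that contains $E$ and has constant field $C_E$.
\end{fact}

\begin{fact}[{\cite[16.6.3, 16.6.7]{ADH17}}]\label{fact:constants}
Two closed $H$-fields are elementarily equivalent if their derivations are both small or both large.
If $K$ is closed, then every $\cL(K)$-definable subset of $C^n$ is semialgebraic in the real closed field $C$.
\end{fact}

A Liouville closed $H$-field $F$ is \textbf{Schwarz closed} if for each $f\in F$ there is $b\succ1$ in $F$ such that
\begin{equation}\label{eq:schwarz}
f+2z'+z^2\in\{0,y^2\},\qquad\text{where } y\coloneqq b^\dagger\text{ and } z\coloneqq-y^\dagger.
\end{equation}

\begin{fact}[{\cite[11.8.33, 14.2.20]{ADH17}}]\label{fact:schwarz}
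Closed $H$-fields are Schwarz closed, and Schwarz closed $H$-fields are $\upo$-free.
\end{fact}

\begin{fact}\label{fact:newton}
Let $F$ be a real closed $\upo$-free $H$-subfield of a closed $H$-field $K$.
\begin{enumerate}
\item $F$ has an immediate newtonian extension inside $K$ \textup{\cite[14.3.12, 14.5.4]{ADH17}}.
\item If $F$ is newtonian, $\ell\in K\setminus F$, and the set $v(\ell-F)$ has no largest element, then $F\langle\ell\rangle$ is an immediate extension of $F$ \textup{\cite[11.4.7, 11.4.8, 14.0.2]{ADH17}}.
\end{enumerate}
\end{fact}

\subsection{Elementary maps}
In this subsection, $K$ and $L$ are closed $H$-fields.
A map from a subset of $K$ to $L$ is \textbf{$\cL$-elementary} if it preserves the truth of $\cL$-formulas, evaluated in $K$ and in $L$.
Such a map extends uniquely to an $\cL$-elementary map on the real closure of the differential field generated by its domain.
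If $L$ is $|K|^+$-saturated, then it extends to an $\cL$-elementary map on $K$.

\begin{lemma}\label{lem:constants}
Let $E$ be an $H$-subfield of $K$ with $C_E$ real closed, and let $\imath\colon E\to L$ be $\cL$-elementary.
If $\theta\colon C\to C_L$ is an ordered field embedding that agrees with $\imath$ on $C_E$, then $\imath\cup\theta$ is $\cL$-elementary.
\end{lemma}
\begin{proof}
Let $\varphi(x)$ be an $\cL(E)$-formula.
Fact~\ref{fact:hull} gives a closed $H$-subfield $E^*\supseteq E$ of $K$ with constant field $C_E$.
By Fact~\ref{fact:constants} in $E^*$, there is a quantifier-free ordered ring formula $\chi(x)$ over $C_E$ that is equivalent to $\varphi(x)$ on tuples of constants.
This equivalence is an $\cL(E)$-sentence.
It holds in $K$ by model completeness, so its image under $\imath$ holds in $L$.
As $\theta$ preserves $\chi$, the map $\imath\cup\theta$ preserves $\varphi$.
\end{proof}

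\begin{lemma}\label{lem:rescale}
Let $F$ be an $H$-subfield of $L$.
Let $(g_k)$ be a family in $L^>$ such that each $g_k^\dagger$ lies in $F$ and the values $vg_k$ are $\Q$-linearly independent over $\Gamma_F$.
Then for any $d_k\in C_L^>$, the families $(g_k)$ and $(d_kg_k)$ have the same $\cL$-type over $F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hahn}, we may assume $C_L\subseteq F$.
Let $G$ be the $H$-subfield generated over $F$ by the $g_k$.
The assignment $g_k\mapsto\sqrt{d_k}\,g_k$ defines a field automorphism $\sigma$ of $G$ over $F$, which commutes with the derivation since $\sigma(g_k)^\dagger=g_k^\dagger\in F$.
The terms of a polynomial in the $g_k$ over $F$ have distinct values, and $\sigma$ multiplies each term by a positive constant.
Thus $\sigma$ preserves signs and values, and is an $\cL$-automorphism of $G$.

It follows that $\sigma$ permutes the $\cL(G)$-theories of the closed extensions of $G$.
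By Fact~\ref{fact:two} there are at most two of them, so $\sigma^2$ fixes each one.
Hence $\sigma^2$ is $\cL$-elementary in $L$, and it sends $g_k$ to $d_kg_k$.
\end{proof}

\section{Constant power maps}\label{sec:pow}

Let $K$ be an $H$-field.
A \textbf{constant power map} on $K$ is a $C$-vector space structure on the multiplicative group $K^>$, with scalar multiplication written $(f,c)\mapsto f^c$, such that
\begin{enumerate}
\item[(P1)] $(f^c)^\dagger=cf^\dagger$ for all $f\in K^>$ and $c\in C$;
\item[(P2)] $1+\smallo$ is a subspace;
\item[(P3)] $c\mapsto2^c$ is an isomorphism of ordered groups $C\to C^>$.
\end{enumerate}
This restates axioms (C1)--(C5) of~\cite{KapPow}, the first two of which are the vector space axioms.
An \textbf{$\Hp$-field} is a real closed $H$-field with a constant power map.
An \textbf{$\Hp$-field embedding} is an $H$-field embedding $\jmath$ with $\jmath(f^c)=\jmath(f)^{\jmath(c)}$ for all $f>0$ and all constants $c$.

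In an $\Hp$-field $K$, the kernel $C^>(1+\smallo)$ of $v\colon K^>\to\Gamma$ is a subspace.
So $\Gamma$ is a $C$-vector space and $v$ is linear.
By (P1), we have $\psi(c\gamma)=\psi(\gamma)$ for nonzero $c\in C$ and $\gamma\in\Gamma$.

\begin{proposition}\label{prop:exist}
Every $\Hp$-field $E$ has a closed $\Hp$-field extension with the same constant field.
\end{proposition}
\begin{proof}
By Fact~\ref{fact:hull}, take a closed $H$-field $K\supseteq E$ with $C=C_E$.
The subspaces $C^>$ and $1+\smallo_E$ of $E^>$ meet trivially, so some linear map $\pi\colon E^>\to C^>$ is the identity on the first and trivial on the second.
Since $E^>\cap(1+\smallo)=1+\smallo_E$, we can extend $\pi$ to a group morphism on $E^>(1+\smallo)$ that is trivial on $1+\smallo$.
Since $C^>$ is divisible, we can extend it further to $K^>$.
As $K$ is Liouville closed,
\[
\Phi\colon K^>\to K\times C^>,\qquad f\mapsto\big(f^\dagger,\pi(f)\big)
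\]
is a group isomorphism.
Give $K^>$ the $C$-vector space structure that makes $\Phi$ linear; then (P1) holds.
The restriction of $\Phi$ to $E^>$ was already linear, so this structure extends that of $E^>$, and (P3) holds.
Finally, $\Phi$ maps $1+\smallo$ onto the subspace $\{s\in K:vs>\Psi\}\times\{1\}$, which gives (P2).
\end{proof}

\section{Free extensions and embeddings}\label{sec:embed}

In this section, $K$ is a closed $\Hp$-field.

\subsection{Free extensions}
Let $F\supseteq C$ be a real closed differential subfield of $K$ such that $\Gamma_F$ is a $C$-subspace of $\Gamma$.
A differential subfield $M\supseteq F$ of $K$ is \textbf{free over $F$} if the $\Q$-vector space $\Q\Gamma_M/\Gamma_F$ has a basis that is $C$-linearly independent in $\Gamma/\Gamma_F$.
This is automatic when the dimension of $\Q\Gamma_M/\Gamma_F$ is at most one.

\begin{proposition}\label{prop:free}
If $F\neq K$, then some differential subfield $M\supsetneq F$ of $K$ is free over $F$.
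\end{proposition}
\begin{proof}
Suppose not.
Then for differential subfields $M\supseteq F$ of $K$ we have
\begin{equation}\label{eq:rank}
\dim_{\Q}\big(\Q\Gamma_M/\Gamma_F\big)\leq1\quad\Longrightarrow\quad M=F.
\end{equation}

\smallskip\noindent
\emph{Step 1: $F$ contains every $y\in K^\times$ with $y'\in F$ or $y^\dagger\in F$, so $F$ is Liouville closed.}
For such $y$, the field $F(y)$ is a differential field of transcendence degree at most one over $F$, and~\eqref{eq:rank} applies.

\smallskip\noindent
\emph{Step 2: every differential subfield $M\supsetneq F$ of $K$ contains some $\ell\notin F$ with $v(\ell-F)\subseteq\Gamma_F$.}
Suppose $M$ contains no such $\ell$; in particular, $\Gamma_M\neq\Gamma_F$.
Let $a\in M^\times$ with $va\notin\Gamma_F$.
Then $a^\dagger\notin F$ by Step~1, so $v(a^\dagger-s)\notin\Gamma_F$ for some $s\in F$.
Writing $s=e^\dagger$ with $e\in F^\times$, we get $v((a/e)^\dagger)\notin\Gamma_F$.
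We may now repeat this with $(a/e)^\dagger$ in place of $a$.
In this way we obtain $a_n\in M^\times$ and $e_n\in F^\times$, for $n=0,1,2,\dots$, with
\[
a_n^\dagger=e_na_{n+1},\qquad\alpha_n\coloneqq va_n\notin\Gamma_F,\qquad\psi(\alpha_n)\notin\Gamma_F.
\]

We claim that $\psi(\alpha_n)<\psi(\alpha_{n+1})$.
Take $g\in F^\times$ with $g'=e_n$.
After subtracting a constant if necessary, $\delta\coloneqq vg\neq0$.
Taking values in $a_n^\dagger=gg^\dagger a_{n+1}$ gives $\alpha_{n+1}+\delta=\psi(\alpha_n)-\psi(\delta)$.
Since $\psi(\delta)\in\Gamma_F$ differs from both $\psi(\alpha_n)$ and $\psi(\alpha_{n+1})$, we get from~\eqref{eq:psi} that
\[
\min\{\psi(\alpha_{n+1}),\psi(\delta)\}\ =\ \psi\big(\psi(\alpha_n)-\psi(\delta)\big)\ >\ \min\{\psi(\alpha_n),\psi(\delta)\}.
\]
This proves the claim.

Thus in a sum $\gamma+\sum_nc_n\alpha_n$ with $\gamma\in\Gamma_F$ and $c_n\in C$, the nonzero terms have distinct images under $\psi$, so they cannot cancel.
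Hence the $\alpha_n$ are $C$-linearly independent over $\Gamma_F$.
The differential field $F(a_0,a_1,\dots)$ then has value group $\Gamma_F\oplus\bigoplus_n\Z\alpha_n$ and is free over $F$, a contradiction.

\smallskip\noindent
\emph{Step 3: $F$ is $\upo$-free.}
Let $f\in F$.
By Fact~\ref{fact:schwarz}, there are $b\succ1$ and $y,z$ in $K$ satisfying~\eqref{eq:schwarz}.
Then $M\coloneqq F(y,z)$ is a differential field.
Suppose $M\neq F$, and take $\ell\in M$ as in Step~2.
As $F$ is real closed, $\ell$ is transcendental over $F$, and each nonzero element of $F[\ell]$ is a product of factors $d$, $\ell-s$, and $(\ell-s)^2+d^2$ with $s\in F$ and $d\in F^\times$.
The last of these has value $2\min\{v(\ell-s),vd\}$, so $\Gamma_{F(\ell)}=\Gamma_F$.
But $M$ has transcendence degree at most one over $F(\ell)$, contradicting~\eqref{eq:rank}.
Therefore $y\in F$, and $b\in F$ by Step~1.
So $F$ is Schwarz closed, and hence $\upo$-free.

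\smallskip\noindent
\emph{Step 4: conclusion.}
By~\eqref{eq:rank}, $F$ has no proper immediate extension in $K$, so $F$ is newtonian by Fact~\ref{fact:newton}(1).
Take $\ell$ as in Step~2 for $M=K$.
Given $s\in F$, we have $\ell-s\asymp d$ for some $d\in F^\times$, so $\ell-s-cd\prec\ell-s$ for some $c\in C$.
Thus $v(\ell-F)$ has no largest element.
By Fact~\ref{fact:newton}(2), $F\langle\ell\rangle$ is a proper immediate extension of $F$, a contradiction.
\end{proof}

\subsection{Repairing an embedding}
In this subsection, let $L$ be a $|K|^+$-saturated closed $\Hp$-field, and let $\theta\colon C\to C_L$ be an ordered field embedding with $\theta(2^c)=2^{\theta(c)}$ for all $c\in C$.
We regard $L^>$ as a $C$-vector space by means of $\theta$.
An \textbf{approximation} is a triple $(F,V,\jmath)$ in which
\begin{itemize}
\item $F\supseteq C$ is a real closed differential subfield of $K$;
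\item $V\subseteq F^>$ is a $C$-subspace of $K^>$ that $v$ maps bijectively onto $\Gamma_F$;
\item $\jmath\colon F\to L$ is $\cL$-elementary, extends $\theta$, and is $C$-linear on $V$.
\end{itemize}
We order approximations by inclusion in each coordinate.
The union of a nonempty chain of approximations is again one.

\begin{lemma}\label{lem:repair}
Let $M\supseteq C$ be a real closed differential subfield of $K$, and let $\jmath\colon M\to L$ be an $\cL$-elementary map extending $\theta$.
Let $W_0\subseteq M^>$ be a $\Q$-subspace with $v(W_0)=\Gamma_M$, and let $W$ be its $C$-span in $K^>$.
Suppose that $v$ is injective on $W$ and that $\jmath|_{W_0}$ extends to a $C$-linear map $h\colon W\to L^>$.
Then there is an approximation $(F,W,\jmath^*)$ with $F\supseteq M$ and $\jmath^*|_M=\jmath$.
\end{lemma}
\begin{proof}
Extend $\jmath$ to an $\cL$-elementary map on $K$, still denoted by $\jmath$.
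Each $g\in W$ is a finite product $\prod_iw_i^{c_i}$ with $w_i\in W_0$ and $c_i\in C$, so
\[
g^\dagger=\sum_ic_iw_i^\dagger\in M,\qquad h(g)^\dagger=\sum_i\theta(c_i)\jmath(w_i)^\dagger=\jmath(g)^\dagger.
\]
Hence $h(g)/\jmath(g)\in C_L^>$.
Let $(g_k)$ be a family in $W$ that gives a $\Q$-basis of $W/W_0$.
The values $vg_k$ are $\Q$-linearly independent over $v(W_0)=\Gamma_M$.
By Lemma~\ref{lem:rescale}, the families $(\jmath(g_k))$ and $(h(g_k))$ have the same $\cL$-type over $\jmath(M)$.
So the map $\jmath^*$ that agrees with $\jmath$ on $M$ and sends each $g_k$ to $h(g_k)$ is $\cL$-elementary.

Extend $\jmath^*$ to the real closure $F$ of the differential field generated by $M$ and the $g_k$.
Then $W\subseteq F$ and $\Gamma_F=\Gamma_M\oplus\bigoplus_k\Q vg_k=v(W)$.
The $\Q$-linear maps $\jmath^*|_W$ and $h$ agree on $W_0$ and on the $g_k$, so they are equal.
\end{proof}

\begin{proposition}\label{prop:embed}
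Let $E$ be an $\Hp$-subfield of $K$, and let $\imath\colon E\to L$ be an $\Hp$-field embedding that is $\cL$-elementary and agrees with $\theta$ on $C_E$.
Then $\imath\cup\theta$ extends to an $\Hp$-field embedding $K\to L$.
\end{proposition}
\begin{proof}
We begin by finding one approximation that extends $\imath$.
Let $M$ be the real closure of $E(C)$ in $K$.
By Lemmas~\ref{lem:hahn} and~\ref{lem:constants}, we have $\Gamma_M=\Gamma_E$, and $\imath\cup\theta$ extends to an $\cL$-elementary map on $M$.
Choose a family $(a_i)$ in $E^>$ whose values form a $C_E$-basis of $\Gamma_E$.
Let $W_0$ be its $C_E$-span and $W$ its $C$-span.
A nontrivial $C_E$-linear combination of the $a_i^\dagger$ is the logarithmic derivative of some $w\not\asymp1$, so its value lies in $\Psi$.
By Lemma~\ref{lem:hahn}, the same is true of every nontrivial $C$-linear combination.
That is, $\prod_ia_i^{c_i}\not\asymp1$ unless all $c_i\in C$ are zero.
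So $(a_i)$ is a $C$-basis of $W$, and $v$ is injective on $W$.
The $C$-linear map with $a_i\mapsto\imath(a_i)$ extends $\imath|_{W_0}$, since $\imath$ preserves powers.
Lemma~\ref{lem:repair} now gives the desired approximation.

By Zorn's lemma, there is a maximal approximation $(F,V,\jmath)$ with $\jmath$ extending $\imath$.
Suppose $F\neq K$.
As $\Gamma_F=v(V)$ is a $C$-subspace of $\Gamma$, Proposition~\ref{prop:free} gives $M\supsetneq F$ that is free over $F$.
We may take $M$ real closed, and we extend $\jmath$ to an $\cL$-elementary map on $M$.
Choose $b_i\in M^>$ whose values give a $\Q$-basis of $\Gamma_M/\Gamma_F$ that is $C$-linearly independent.
Let $W_0$ be the $\Q$-span and $W$ the $C$-span of $V$ together with the $b_i$.
Then $v(W_0)=\Gamma_M$, the $b_i$ form a $C$-basis of $W$ over $V$, and $v$ is injective on $W$.
The $C$-linear map that agrees with $\jmath$ on $V$ and on the $b_i$ extends $\jmath|_{W_0}$.
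Lemma~\ref{lem:repair} gives a strictly larger approximation, a contradiction.

Thus $F=K$, and so $K^>=V\cdot C^>\cdot(1+\smallo)$.
It suffices to check that $\jmath$ is $C$-linear on each factor.
On $V$ this holds by definition, and on $C^>$ it holds because $(2^d)^c=2^{dc}$.
For $u\in1+\smallo$ and $c\in C$, the quotient $\jmath(u^c)/\jmath(u)^{\theta(c)}$ is a constant by (P1) and lies in $1+\smallo_L$ by (P2), so it equals $1$.
\end{proof}

\section{Model completeness and completeness}\label{sec:mc}

Let $\cL\pow$ extend $\cL$ by a constant symbol $\ee$ and a binary function symbol, interpreted as the constant power map on $K^>\times C$ and as zero elsewhere.
The models of $T\pow$ are the $\Hp$-fields with an element $\ee\in C^>$ such that the ordered field $(C,c\mapsto2^c,\ee)$ is a model of
\[
T_{\ee}\coloneqq\Th(\R,x\mapsto2^x,\ee).
\]
Adding the axiom of $\upo$-freeness gives $T^{\upo}\pow$, and adding the axioms of closed $H$-fields gives $T^{\nl}\pow$.

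As Kaplan observed, $T_{\ee}$ is model complete.
Indeed, $y=\exp x$ is equivalent to $\exists z\,(2^z=\ee\wedge2^{zx}=y)$, so embeddings between models of $T_{\ee}$ preserve $\exp$.
They are then elementary, because the real exponential field $\R_{\exp}$ is model complete~\cite{Wil96} and defines $2^x$ and $\ee$ without parameters.

\begin{theorem}\label{thm:main}
The theory $T^{\nl}\pow$ is model complete.
Moreover, let $K,L\models T^{\nl}\pow$, let $E\models T\pow$ be a substructure of $K$, and let $\imath\colon E\to L$ be an $\cL\pow$-embedding.
If $\imath$ is $\cL$-elementary, then it is $\cL\pow$-elementary.
\end{theorem}
\begin{proof}
Let $K$, $L$, $E$, and $\imath$ be as in the statement, with $\imath$ being $\cL$-elementary.
Passing to an elementary extension, we may assume that $L$ is $|K|^+$-saturated.
Since $T_{\ee}$ is model complete, $\imath|_{C_E}$ extends to an embedding $\theta\colon C\to C_L$ of models of $T_{\ee}$.
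By Proposition~\ref{prop:embed}, $\imath$ extends to an $\cL\pow$-embedding $K\to L$.

Apply this when $E\models T^{\nl}\pow$ and $\imath$ is the inclusion of $E$ in an elementary extension $L$; this map is $\cL$-elementary by Fact~\ref{fact:two}.
We see that $E$ is existentially closed in $K$, so $T^{\nl}\pow$ is model complete by Robinson's test.
Returning to general $E$, the embedding $K\to L$ found above is therefore $\cL\pow$-elementary, and so is its restriction $\imath$.
\end{proof}

\begin{corollary}\label{cor:companion}
$T^{\nl}\pow$ is the model companion of $T\pow$ and the model completion of $T^{\upo}\pow$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:exist}, every $E\models T\pow$ extends to a model of $T^{\nl}\pow$.
If $E$ is $\upo$-free, then any two such extensions have the same $\cL(E)$-theory by Fact~\ref{fact:two}, hence the same $\cL\pow(E)$-theory by Theorem~\ref{thm:main}.
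\end{proof}

The field $\T$ is a closed $H$-field with small derivation and constant field $\R$~\cite[15.0.2]{ADH17}.
Its logarithm satisfies $(\log f)'=f^\dagger$ and maps $1+\smallo$ onto $\smallo$, so $f^r=\exp(r\log f)$ is a constant power map and $\T\pow\models T^{\nl}\pow$.
Let $T^{\nl}\dsmall$ and $T^{\nl}\dlarge$ extend $T^{\nl}\pow$ by the axiom that the derivation is small, respectively large.

\begin{theorem}\label{thm:complete}
The completions of $T^{\nl}\pow$ are exactly $T^{\nl}\dsmall$ and $T^{\nl}\dlarge$.
\end{theorem}
\begin{proof}
The first theory has the model $\T\pow$.
Replacing the derivation of $\T\pow$ by $x^2\,d/dx$ gives a model of $T\pow$ with large derivation, and Proposition~\ref{prop:exist} then gives a model of the second.

Let $K$ and $L$ be models of the same one of these theories, with $L$ being $|K|^+$-saturated.
Take an embedding $\theta\colon C\to C_L$ of models of $T_{\ee}$.
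By Fact~\ref{fact:constants}, $K$ and $L$ are elementarily equivalent in $\cL$.
Real algebraic numbers are definable, so $\theta$ is $\cL$-elementary on the field of these numbers, and hence on $C$ by Lemma~\ref{lem:constants}.
Theorem~\ref{thm:main} with $E=C$ shows that $\theta$ is $\cL\pow$-elementary, so $K\equiv L$.
\end{proof}

All axioms of $T^{\nl}\dsmall$ can be listed effectively from $\Th(\R_{\exp})$, so we obtain the following.

\begin{corollary}\label{cor:T}
The theory of $\T\pow$ is axiomatized by $T^{\nl}\dsmall$.
It is model complete, and it is decidable relative to $\Th(\R_{\exp})$.
\end{corollary}

\begin{corollary}\label{cor:stable}
If $K\models T^{\nl}\pow$, then every $\cL\pow(K)$-definable subset of $C^n$ is definable in $(C,c\mapsto2^c)$.
\end{corollary}
\begin{proof}
Let $K^*$ be an elementary extension of $K$, and let $c,d\in C_{K^*}^n$ have the same type over $C$ in the sense of $T_{\ee}$.
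By compactness, it is enough to show that they have the same $\cL\pow$-type over $K$.
Take a $|K^*|^+$-saturated elementary extension $L$ of $K^*$ and an embedding $\theta\colon C_{K^*}\to C_L$ of models of $T_{\ee}$ over $C$ with $\theta(c)=d$.
Proposition~\ref{prop:embed} extends $\theta$ to an embedding $K^*\to L$ over $K$, which is elementary by Theorem~\ref{thm:main}.
\end{proof}

\section{Hardy fields and transfer}\label{sec:Hardy}

A maximal Hardy field contains $\R$ and is closed under exponentials and under logarithms of positive elements~\cite[Chapitre~V]{Bou76}.
The pointwise powers $f^r$ plainly satisfy (P1)--(P3).
We need one further fact about the reduct without powers.

\begin{fact}[\cite{ADH24}]\label{fact:Hardy}
Every maximal Hardy field is a closed $H$-field with small derivation.
If $H\supseteq\R$ is a Hardy field, then all maximal Hardy fields $M\supseteq H$ have the same $\cL(H)$-theory, and every ordered differential field embedding $H\to\T$ is $\cL$-elementary as a partial map from such an $M$ to $\T$.
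\end{fact}

The last two assertions appear in the introduction of~\cite{ADH24} as statements about systems of equations and inequalities, which is equivalent by model completeness of $T^{\nl}$.
The first assertion and Corollary~\ref{cor:T} complete the proof of Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:Hardy}
If $M$ is a maximal Hardy field, then $M\pow\models T^{\nl}\dsmall$, and so $M\pow\equiv\T\pow$.
\end{corollary}

Our final corollary follows at once from Fact~\ref{fact:Hardy} and Theorem~\ref{thm:main} with $E=H$.
Its first part answers Kaplan's question, and its second part is his transfer theorem~\cite[Theorem~6.4]{KapPow}.

\begin{corollary}\label{cor:transfer}
Let $H\supseteq\R$ be a real closed Hardy field with $f^r\in H$ for all $f\in H^>$ and $r\in\R$.
\begin{enumerate}
\item The structures $M\pow$, for $M\supseteq H$ a maximal Hardy field, all have the same $\cL\pow(H)$-theory.
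\item If $\imath\colon H\to\T\pow$ is an $\Hp$-field embedding, then this is also the theory of $\T\pow$ with parameters from $H$ interpreted through $\imath$.
\end{enumerate}
\end{corollary}

\end{document}
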